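# Rough Navier–Stokes equations without doubling of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hofmanová, Leahy and Nilssen on the Navier–Stokes system with rough Lie transport. It comprises global well-posedness, enstrophy balance and stability in two dimensions, and local existence in three. All the rough analysis reduces to one elementary lemma, which constructs smooth test functions that are transported up to a small total error. In three dimensions we assume $W^{3,\infty}$ coefficients. A counterexample shows that the original statement, with $W^{2,\infty}$, is false in that dimension.

## 1. Introduction

### Setting

Fix $d\in\{2,3\}$, $p\in[2,3)$, $\vartheta>0$, $T>0$ and divergence-free vector fields $\sigma_1,\dots,\sigma_K$ on $\mathbb T^d$. Repeated indices are summed. The equation is
$$\partial_tu+(u\cdot\nabla)u+\nabla\Pi=\vartheta\Delta u+\big[(\sigma_k\cdot\nabla)u+u^i\nabla\sigma_k^i\big]\dot z^k,\qquad \operatorname{div}u=0.\tag{1}$$

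We write $|\cdot|_m$ for the norm of $W^m=W^{m,2}(\mathbb T^d)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. The space of divergence-free fields in $W^m$ is $H^m$, and $B(u,v)$ is the Leray projection of $(u\cdot\nabla)v$. Put
$$\|u\|_{X[s,t]}^2=\sup_{r\in[s,t]}|u_r|_1^2+\int_s^t|u_r|_2^2\,dr .$$

The lift of a smooth path $z$ is $Z_{st}=z_t-z_s$, $\mathbb Z^{lk}_{st}=\int_s^tZ^l_{sr}\,dz^k_r$. A *geometric $p$-rough path* $\mathbf Z=(Z,\mathbb Z)$ is a limit of such lifts, in $p$-variation for $Z$ and $p/2$-variation for $\mathbb Z$. For $s\le r\le t$ it satisfies
$$Z_{st}=Z_{sr}+Z_{rt},\qquad \mathbb Z_{st}=\mathbb Z_{sr}+\mathbb Z_{rt}+Z_{sr}\otimes Z_{rt},\qquad \mathbb Z^{lk}_{st}+\mathbb Z^{kl}_{st}=Z^l_{st}Z^k_{st}.\tag{2}$$

A *control* is a continuous, nonnegative, superadditive function of intervals that vanishes on the diagonal. Let $\omega_Z$ be the smallest control dominating $|Z|^p$ and $|\mathbb Z|^{p/2}$, and set
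$$\omega(s,t)=\omega_Z(s,t)+t-s,\qquad h_{st}=\omega(s,t)^{1/p}.$$
We use three elementary facts.

- If $h_{st}\le1$, then $t-s\le h_{st}^2$.
- The interval $[0,T]$ splits into at most $1+\omega(0,T)/\delta$ intervals with $\omega\le\delta$.
- Convergence of rough paths implies uniform convergence of their controls $\omega$, by Minkowski's inequality.

Given operators $V_1,\dots,V_K$ acting on test functions, define
$$A_{st}=Z^k_{st}V_k,\qquad \mathbb A_{st}=\mathbb Z^{lk}_{st}V_lV_k,\qquad S_{st}=1+A_{st}+\mathbb A_{st}.$$
The *remainder* of a path $y$ of linear functionals with drift $g$ is
$$R_{st}(\psi)=y_t(\psi)-y_s(S_{st}\psi)-\int_s^tg_r(\psi)\,dr.\tag{3}$$
On divergence-free fields, the adjoint of the noise operator in (1) is
$$V_k\varphi=(\varphi\cdot\nabla)\sigma_k-(\sigma_k\cdot\nabla)\varphi=\partial_i(\varphi^i\sigma_k-\sigma_k^i\varphi).\tag{4}$$

**Definition** ([HLN, Definition 3.1]). A *strong solution* on $[0,T^*]$ is a weakly continuous path $u$ in $H^1$ with $\|u\|_{X[0,T^*]}<\infty$ and the following property. Its remainder, for the operators (4) and the drift $\vartheta\Delta u-B(u,u)$, is continuous in $H^{-2}$ and satisfies $|R_{st}|_{-2}\le\omega_\natural(s,t)^{3/p}$ for some control $\omega_\natural$ and all sufficiently small $t-s$.

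**Theorem 1.** *Let $u_0\in H^1$ and let $\mathbf Z$ be a geometric $p$-rough path.*

*(a) Let $\sigma\in W^{2,\infty}$ if $d=2$, and $\sigma\in W^{3,\infty}$ if $d=3$. There is a strong solution on some $[0,T^*]$ starting from $u_0$. It is continuous with finite $p$-variation in $H^0$, and $\|u\|_{X[0,T^*]}\le F(|u_0|_1)$ for a continuous function $F$. If $d=2$, then $T^*=T$. If $d=3$, then $T^*>0$ depends only on $\omega_Z$, $|u_0|_1$, the norm of $\sigma$ and the fixed parameters.*

*(b) Let $d=2$ and $\sigma\in W^{3,\infty}$. The strong solution is unique and belongs to $C([0,T];H^1)$. Its vorticity $\xi=\operatorname{curl}u$ satisfies*
$$|\xi_t|_0^2+2\vartheta\int_0^t|\nabla\xi_r|_0^2\,dr=|\xi_0|_0^2,\qquad 0\le t\le T.\tag{5}$$

*(c) In the setting of (b), the map $(u_0,\sigma,\mathbf Z)\mapsto u$ is continuous from $H^1\times W^{3,\infty}\times\{\text{geometric $p$-rough paths}\}$ to $C([0,T];H^1)\cap L^2(0,T;H^2)$.*

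These are Theorems 3.7 and 3.10 and the stability assertion of Corollary 3.12 in [HLN], cited throughout in its arXiv version. The Wong–Zakai theorem and the random dynamical system are deduced from them there. Our statement differs in two respects.

First, the convergence in (c) is stronger than the original convergence in $L^2H^1\cap CH^0\cap CH^1_{\rm weak}$.

Second, [HLN] states (a) with $\sigma\in W^{2,\infty}$ also for $d=3$. Its proof needs multiplication by $\nabla\sigma$ to map $W^{3,\infty}$ into $W^{2,\infty}$, which requires $\sigma\in W^{3,\infty}$. The stated hypothesis is in fact insufficient.

**Proposition 2.** *Let $d=3$ and $2<p<3$. There are divergence-free $\sigma_1,\sigma_2\in C^2$, a smooth $u_0$ and a geometric $p$-rough path for which no strong solution exists on any $[0,T^*]$ with $T^*>0$.*

We do not decide whether $W^{2,\infty}$ suffices for $d=3$ at the endpoint $p=2$.

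### Previous proofs

The central difficulty is the energy identity. The remainder of the vorticity equation lies only in $W^{-3}$, so the equation cannot be tested against its solution. Nor can it be tested directly against functions transported by the noise, because the flow of $W^{3,\infty}$ fields need not have three derivatives.

The proof in [HLN] follows Bailleul–Gubinelli [BG] and Deya–Gubinelli–Hofmanová–Tindel [DGHT]. It derives an equation for $\xi(x)\xi(y)$, blows up the diagonal, constructs support-preserving smoothing operators, and imports uniform bounds for the rescaled drivers. It also uses the sewing lemma, rough Gronwall and Bihari lemmas, and a separate rough equation for the mean velocity.

The later treatments that I know at this regularity rest on the same doubling of variables, usually packaged as a product formula. See the survey [HHN], Galeati–Leahy–Nilssen [GLN] and Nilssen–Vean [NV]. In particular, [GLN] obtains flow representations after proving such a formula. Flow transformations [CF] define solutions as limits of approximations, and the duality arguments of [DFS, BDFT] require smoother coefficients.

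### What is new

We construct smooth functions that follow the dual equation up to jumps of small total size (Lemma 3). Applied to the coordinate functions, this gives smooth approximate particle labels.

Now compose the labels with a test function. The total size of the jumps grows only by the *Lipschitz constant* of that function. Its higher derivatives appear only in terms that vanish as the partition is refined. We may therefore test against functions transported by a merely Lipschitz flow, and the energy identity reduces to the classical one.

This removes the doubling of variables and the commutator estimates. The same lemma gives the flow and all the a priori bounds, so we need no sewing lemma, rough integral, rough Gronwall lemma or equation for the mean.

Besides Sobolev inequalities, compactness and the $L^2$ theory of the heat equation, we use only the following classical result [Te, Ch. III, Lemma 1.2].

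**Lions–Magenes lemma.** *If $v\in L^2(0,T;W^1)$ and $\partial_tv\in L^2(0,T;W^{-1})$, then $v$ has a version in $C([0,T];L^2)$, and $\frac d{dt}|v|_0^2=2(\partial_tv,v)$.*

Several ingredients are known. Corollary 4 is the a priori estimate of [BG, DGHT], and smoothing at the scale $h_{st}$ is their idea. Dyadic refinement is familiar from the sewing lemma [FP]. Lemma 5 is standard [FV]. Applying the a priori estimate to $\xi_t(x)\otimes\xi_t(x)$ when $d=3$ is taken from [HLN]. We prove everything that we need from these sources.

## 2. Almost transported test functions

Let $E^3\subset E^2\subset E^1\subset E^0$ be continuously embedded Banach spaces, with norms $\|\cdot\|_i$ and dual norms $\|\cdot\|_i^*$. Assume that each $V_k:E^{i+1}\to E^i$ is bounded. Assume also that there are linear operators $J_\eta$, $0<\eta\le1$, with
$$\|J_\eta\psi\|_j\le C\eta^{i-j}\|\psi\|_i\quad(i\le j\le3),\qquad \|\psi-J_\eta\psi\|_j\le C\eta^{i-j}\|\psi\|_i\quad(j\le i\le2).\tag{6}$$
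Constants in this section depend only on $p$, $K$ and these bounds.

We need three examples. In each, $J_\eta$ is convolution with an even mollifier of width $\eta$.

| Scale | $E^i$ | $V_k$ | Regularity of $\sigma$ |
|---|---|---|---|
| (V) | $H^{i-1}$ | formula (4) | $W^{2,\infty}$ |
| (S) | scalar $C^i$ functions | $\psi\mapsto-\sigma_k\cdot\nabla\psi$ | $C^2$ |
| (M) | symmetric $C^i$ matrix fields | $q\mapsto-\sigma_k\cdot\nabla q-q\,D\sigma_k-(D\sigma_k)^{\top}q$ | $C^3$ |

In (V), boundedness of $V_k$ follows from the divergence form in (4). The dual norms $\|\cdot\|_0^*$, $\|\cdot\|_2^*$, $\|\cdot\|_3^*$ are then $|\cdot|_1$, $|\cdot|_{-1}$, $|\cdot|_{-2}$.

**Lemma 3.** *Let $s<t$ and $h=h_{st}\le1$. There are nested partitions $\pi_n$ of $[s,t]$, with mesh tending to zero, that have the following property. Whenever $\|\psi\|_3\le1$, there are elements $\psi_r$, indexed by the partition points, with $\psi_t=\psi$, $\psi_s=S_{st}\psi$ and*
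$$\|\psi_r\|_3\le C,\qquad\|\psi_r-\psi\|_2\le Ch\qquad(r>s),\tag{7}$$
$$\sum_{[a,b]\in\pi_n}\|\psi_a-S_{ab}\psi_b\|_0\le Ch^3\qquad(n\ge0).\tag{8}$$

*Proof.* Fix $\beta$ with $1/3<\beta<1/p$. Put $h_n=2^{-n/p}h$ and $\eta_n=2^{-\beta n}h$, so that $h_n\le\eta_n\le1$.

Start with $\pi_0=\{[s,t]\}$ and the prescribed $\psi_s,\psi_t$. To obtain $\pi_{n+1}$, split each $[a,b]\in\pi_n$ at a point $c$ with $\omega(a,c)=\omega(c,b)$, and define
$$\psi_c=\psi_b+J_{\eta_n}(A_{cb}+\mathbb A_{cb})\psi_b.$$
By superadditivity, $h_{ab}\le h_n$ on $\pi_n$, so the mesh tends to zero. By (6),
$$\|\psi_c-\psi_b\|_3\le C\frac{h_n}{\eta_n}\|\psi_b\|_3,\qquad\|\psi_c-\psi_b\|_2\le Ch_n\|\psi_b\|_3.$$
Each $\psi_r$ with $r>s$ is reached from $\psi$ by at most one such step per level. Since $\sum h_n/\eta_n\le C$ and $\sum h_n\le Ch$, we get (7).

For (8), set $e_{ab}=\psi_a-S_{ab}\psi_b$ and $J=J_{\eta_n}$, and put
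$$\begin{aligned}
d_2&=\psi_c-\psi_b,\\
d_1&=d_2-A_{cb}\psi_b=(J-1)A_{cb}\psi_b+J\mathbb A_{cb}\psi_b,\\
d_0&=d_1-\mathbb A_{cb}\psi_b=(J-1)(A_{cb}+\mathbb A_{cb})\psi_b.
\end{aligned}$$
By (6) and (7), $\|d_i\|_i\le C\eta_n^{3-i}$. By (2), $\mathbb A_{ab}=\mathbb A_{ac}+\mathbb A_{cb}+A_{ac}A_{cb}$, and therefore
$$e_{cb}=d_0,\qquad e_{ab}-e_{ac}=S_{ac}\psi_c-S_{ab}\psi_b=d_0+A_{ac}d_1+\mathbb A_{ac}d_2.$$
So each split increases the sum in (8) by at most $C\eta_n^3$. The sum is zero for $n=0$, and $\sum_n2^n\eta_n^3\le Ch^3$ because $3\beta>1$. ∎

We say that a bounded path $y$ in $(E^0)^*$ *solves with drift* $g\in L^1((E^2)^*)$ if
$$\sum_{[a,b]\in\pi}\|R_{ab}\|_3^*\to0\quad\text{as the mesh of $\pi$ tends to zero.}$$
This condition is linear in $(y,g)$. Strong solutions satisfy it in (V), since $3/p>1$.

For smooth $z$, it also holds for *classical solutions*, meaning those with $\frac d{dt}y_t(\psi)=g_t(\psi)+y_t(V_k\psi)\dot z^k_t$ in integrated form for $\psi\in E^2$. Indeed, such a $y$ is uniformly continuous in $(E^2)^*$. Hence, uniformly in $a,b$,
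$$R_{ab}(\psi)=\int_a^b(y_r-y_a)(V_k\psi)\dot z_r^k\,dr-y_a(\mathbb A_{ab}\psi)=o(b-a)\|\psi\|_3.$$

For any family with $\psi_s\in E^0$ and $\psi_r\in E^3$ for $r>s$, summing (3) gives
$$y_t(\psi_t)-y_s(\psi_s)=\sum_{[a,b]\in\pi_n}\Big[R_{ab}(\psi_b)+\int_a^bg_r(\psi_b)\,dr-y_a(\psi_a-S_{ab}\psi_b)\Big].\tag{9}$$

**Corollary 4.** *Let $y$ solve with drift $g$, and let $h=h_{st}\le1$. Put $M=\sup_{[s,t]}\|y_r\|_0^*$ and $G=\int_s^t\|g_r\|_2^*\,dr$. Then*
$$\|R_{st}\|_3^*\le C(Mh^3+Gh),\qquad\Big\|y_t-y_s-\int_s^tg_r\,dr\Big\|_3^*\le Ch(M+G).$$

*Proof.* Insert the family of Lemma 3 into (9). The remainders sum to $o(1)$ as $n\to\infty$. Replacing $g_r(\psi_b)$ by $g_r(\psi)$ costs at most $CGh$, and the last terms sum to at most $CMh^3$. This gives the first bound. The second follows from $\|(S_{st}-1)\psi\|_0\le Ch\|\psi\|_3$. ∎

We call the data *smooth* if $\sigma$ is smooth and $\mathbf Z$ is the lift of a smooth path. We always approximate general data by smooth data $(\sigma^j,\mathbf Z^j)$, where $\mathbf Z^j\to\mathbf Z$ and $\sigma^j$ is a mollification of $\sigma$. Then $\sigma^j\to\sigma$ in $C^1$, and no $W^{m,\infty}$ norm increases.

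## 3. The energy identity in two dimensions

In this section $d=2$ and $\sigma\in W^{3,\infty}$. Let $\iota(x)=(\cos x_1,\sin x_1,\cos x_2,\sin x_2)$, a smooth bi-Lipschitz embedding of $\mathbb T^2$ in $\mathbb R^4$.

**Lemma 5.** *There is a continuous family $(\phi_t)_{t\le T}$ of area-preserving, uniformly bi-Lipschitz homeomorphisms of $\mathbb T^2$, with $\phi_0=\mathrm{id}$, such that $\phi_{st}=\phi_t\circ\phi_s^{-1}$ satisfies, in the scale (S),*
$$\|\psi\circ\phi_{st}-S_{st}\psi\|_\infty\le Ch_{st}^3\|\psi\|_{C^3}\qquad(h_{st}<1).\tag{10}$$

*Proof.* For smooth data, let $\phi_t$ be the flow of $\dot x=-\sigma_k(x)\dot z^k$. It preserves area. Fix a point $x$ and a vector $v$, and put $v_t=D\phi_t(x)v$. The functionals
$$\psi\mapsto\psi(\phi_t(x)),\qquad q\mapsto q(\phi_t(x))v_t\cdot v_t$$
are classical solutions with zero drift, in (S) and (M) respectively.

Corollary 4 applied to the first gives (10). Applied to the second with $q=I$, it gives
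$$|v_t|^2\le|v_s|^2+Ch_{st}\sup_{[s,t]}|v_r|^2.$$
So $|v_r|^2$ at most doubles on an interval with $Ch_{st}\le1/2$. Hence $D\phi_t$ is bounded in terms of $\omega(0,T)$ and $\|\sigma\|_{W^{3,\infty}}$. So is its inverse, since $\det D\phi_t=1$.

For general data, take smooth approximations. Their flows are equicontinuous in time, by (10) for the components of $\iota$. By Arzelà–Ascoli a subsequence converges uniformly, and all the stated properties pass to the limit. ∎

**Proposition 6.** *Let $u$ be weakly continuous in $H^1$ with $\|u\|_{X[0,T]}<\infty$. Suppose that it solves in (V) with drift $f\in L^2(0,T;H^0)$. Then $u\in C([0,T];H^1)$, and $\xi=\operatorname{curl}u$ satisfies*
$$|\xi_t|_0^2=|\xi_0|_0^2-2\int_0^t(f_r,\Delta u_r)\,dr.\tag{11}$$

*Proof.* Let $\nabla^\perp=(\partial_2,-\partial_1)$. Then $(u,\nabla^\perp\psi)=(\xi,\psi)$, and (4) gives $V_k\nabla^\perp\psi=\nabla^\perp(-\sigma_k\cdot\nabla\psi)$. So $\xi$ solves in (S) with drift $g=\operatorname{curl}f\in L^2W^{-1}$. For $0<\delta\le1$, put
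$$m_r(\delta)=\sup\{|(g_r,\theta)|:\ \|\theta\|_\infty\le\delta,\ \operatorname{Lip}\theta\le1\}\le C|g_r|_{-1}.$$
Uniform convergence with bounded Lipschitz constants implies weak convergence in $W^1$. Hence $m_r(\delta)\to0$ as $\delta\to0$, and $\int_0^Tm_r(\delta)\,dr\to0$ by dominated convergence.

*Step 1: a local estimate.* We claim that, for Lipschitz $\chi$ and $h=h_{st}<1$,
$$\Big|(\xi_t,\chi)-(\xi_s,\chi\circ\phi_{st})-\int_s^t(g_r,\chi\circ\phi_{rt})\,dr\Big|\le C\operatorname{Lip}(\chi)\Big(h^3+\int_s^tm_r(h)\,dr\Big).\tag{12}$$
Extend $\chi\circ\iota^{-1}$ to a Lipschitz function on $\mathbb R^4$, mollify it and normalize. By the weak convergence just noted, it suffices to treat $\chi=\Theta\circ\iota$ with $\Theta$ smooth and $|\nabla\Theta|\le1$. We must then bound the left side by $C(h^3+\int_s^tm_r(h)\,dr)$ with $C$ independent of $\Theta$.

Apply Lemma 3 to the components of $\iota$, obtaining maps $\Phi_r:\mathbb T^2\to\mathbb R^4$. Set $\psi_r=\Theta(\Phi_r)$. For $r>s$ we have $\|\psi_r\|_{C^3}\le C_\Theta$. The chain rule, the last identity in (2) and Taylor's formula give
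$$\begin{aligned}
S_{ab}\psi_b&=\Theta(\Phi_b)+D\Theta(\Phi_b)(A_{ab}+\mathbb A_{ab})\Phi_b+\tfrac12D^2\Theta(\Phi_b)(A_{ab}\Phi_b,A_{ab}\Phi_b)\\
&=\Theta(S_{ab}\Phi_b)+O_\Theta(h_{ab}^3).
\end{aligned}$$
Since $\Theta$ is $1$-Lipschitz, (8) for $\Phi$ yields
$$\sum_{\pi_n}\|\psi_a-S_{ab}\psi_b\|_\infty\le Ch^3+C_\Theta\sum_{\pi_n}h_{ab}^3=Ch^3+o(1)\qquad(n\to\infty).$$
Thus (9) gives
$$\Big|(\xi_t,\chi)-(\xi_s,\psi_s)-\sum_{\pi_n}\int_a^b(g_r,\psi_b)\,dr\Big|\le Ch^3+o(1).$$

By (10), $\psi_s=\Theta(S_{st}\iota)$ differs from $\chi\circ\phi_{st}$ by at most $Ch^3$. By (7) and Lemma 5, $\psi_b-\chi\circ\phi_{rt}$ has supremum norm at most $Ch$ and Lipschitz constant at most $C$. Its pairing with $g_r$ is therefore at most $Cm_r(h)$ in absolute value. Letting $n\to\infty$ proves (12).

*Step 2: change of variables.* Fix a Lipschitz $\chi$ and put $\chi_t=\chi\circ\phi_t^{-1}$, so that $\chi_t\circ\phi_{rt}=\chi_r$. Apply (12) to $\chi_b$ on each interval $[a,b]$ of a partition of $[0,t]$, and sum. The total error tends to zero with the mesh, so
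$$(\xi_t,\chi_t)=(\xi_0,\chi)+\int_0^t(g_r,\chi_r)\,dr.$$
Define $\tilde\xi_t=\xi_t\circ\phi_t$ and $(\tilde g_t,\chi)=(g_t,\chi\circ\phi_t^{-1})$. Composition with $\phi_t^{\pm1}$ is an isometry of $L^2$ and is uniformly bounded on $W^1$. Hence $\tilde\xi\in L^2W^1$, $\tilde g\in L^2W^{-1}$, and $\tilde\xi_t=\xi_0+\int_0^t\tilde g_r\,dr$ for every $t$. The Lions–Magenes lemma gives
$$|\xi_t|_0^2=|\tilde\xi_t|_0^2=|\xi_0|_0^2+2\int_0^t(\tilde g_r,\tilde\xi_r)\,dr=|\xi_0|_0^2+2\int_0^t(g_r,\xi_r)\,dr.$$
This is (11), since $\nabla^\perp\xi=-\Delta u$. Finally, weak continuity and continuity of $|\xi_t|_0$ give $\xi\in CL^2$, and hence $u\in CH^1$. ∎

## 4. Proof of Theorem 1

Sobolev embedding gives $|B(u,v)|_0\le C|u|_1|v|_1^{1/2}|v|_2^{1/2}$, and also
$$|B(u,v)|_{-1}\le C|u|_1|\nabla v|_0,\qquad\|B(u,v)\|_{L^2(s,t;H^0)}\le C(t-s)^{1/4}\|u\|_{X[s,t]}\|v\|_{X[s,t]}.\tag{13}$$
For divergence-free $u$ with curl $\xi$, Fourier series give $|\nabla u|_0=|\xi|_0$, $|\Delta u|_0=|\nabla\xi|_0$ and
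$$|u|_1\le C(|u|_{-2}+|\xi|_0),\qquad|u|_2\le C(|u|_{-2}+|\Delta u|_0).\tag{14}$$
Corollary 4 controls the low modes, including the mean. If $u$ solves in (V) with drift $f$ and $h_{st}\le1$, then
$$|u_t-u_s|_{-2}\le Ch_{st}\sup_{[s,t]}|u_r|_1+C\int_s^t|f_r|_{-1}\,dr.\tag{15}$$

On short intervals, the usual estimate for the heat equation survives the noise.

**Lemma 7.** *Let $\sigma\in W^{3,\infty}$. Let $u$ be weakly continuous in $H^1$, have finite $X$ norm, and solve in (V) with drift $f=\vartheta\Delta u+e$, where $e\in L^2H^0$. If $d=3$, assume that the data are smooth and that $u$ is classical. Then*
$$\|u\|_{X[s,t]}\le C_0\big(|u_s|_1+\|e\|_{L^2(s,t;H^0)}\big)\qquad\text{whenever }\omega(s,t)\le c_0.$$
*Here $c_0>0$ and $C_0\ge1$ depend only on $\|\sigma\|_{W^{3,\infty}}$ and the fixed parameters.*

*Proof.* Write $N=\|u\|_{X[s,t]}$, $D=\|e\|_{L^2(s,t;H^0)}$ and $h=h_{st}\le1$. We claim that, for $r\in[s,t]$,
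$$|\xi_r|_0^2\le|\xi_s|_0^2-2\int_s^r(f,\Delta u)+ChN(N+D).\tag{16}$$
For $d=2$ this follows from (11). For $d=3$ we have
$$\partial_t\xi=\operatorname{curl}f+(\sigma_k\cdot\nabla\xi-\xi\cdot\nabla\sigma_k)\dot z^k.$$
By the polarized Lions–Magenes lemma, $y_r(q)=(q\xi_r,\xi_r)$ is a classical solution in (M) with drift $g_r(q)=2(f_r,\operatorname{curl}(q\xi_r))$. Here $\|y_r\|_0^*\le CN^2$, $\|g_r\|_2^*\le C|f_r|_0|u_r|_2$ and $g_r(I)=-2(f_r,\Delta u_r)$. Corollary 4 with $q=I$ gives (16).

Since $(t-s)^{1/2}\le h$, (15) gives $|u_r|_{-2}\le|u_s|_1+Ch(N+D)$. Combining this with (16), (14) and $f=\vartheta\Delta u+e$, we get
$$N^2\le C\big(|u_s|_1^2+ND+D^2+hN^2\big).$$
Take $h$ small and use Young's inequality. ∎

### Existence

*Smooth data.* The noise is then a lower-order term, with $L^2(s,t;H^0)$ norm at most $C_{\sigma,z}(t-s)^{1/2}\|u\|_{X[s,t]}$. With (13) and the heat estimate, the usual contraction argument gives a local classical solution in $CH^1\cap L^2H^2$. It continues as long as $|u_t|_1$ stays bounded. We need bounds that are uniform along the smooth approximations.

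*The bound for $d=3$.* By Lemma 7 and (13), the continuous function $N(t)=\|u\|_{X[0,t]}$ satisfies
$$N(t)\le C_0|u_0|_1+C_1t^{1/4}N(t)^2\qquad\text{while }\omega(0,t)\le c_0.$$
Put $\rho=C_0|u_0|_1+1$. Choose $T^*\in(0,T]$ with $\omega(0,T^*)<c_0$ and $C_1(T^*)^{1/4}\rho^2<1$. Then $N$ starts below $\rho$ and cannot reach it on $[0,T^*]$. A time $T^*$ chosen in this way for $\mathbf Z$ also works for $\mathbf Z^j$ when $j$ is large.

*The bound for $d=2$.* Testing the classical vorticity equation with $\xi$ gives (5). By (13), the drift therefore satisfies $|f_r|_{-1}\le C(1+|u_0|_1)|u_r|_1$. For $h_{st}\le1$ and $M=\sup_{[s,t]}|u_r|_1$, (14) and (15) give
$$M\le C|u_s|_1+C(1+|u_0|_1)h_{st}M.$$
So $M\le2C|u_s|_1$ whenever $C(1+|u_0|_1)h_{st}\le1/2$. Iterating over such intervals and using (5) again, we obtain global existence and
$$\|u\|_{X[0,T]}\le C|u_0|_1\exp\big(C(1+|u_0|_1)^p\,\omega(0,T)\big).\tag{17}$$
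Only the scale (V) was used, so $C$ depends on $\sigma$ only through its $W^{2,\infty}$ norm.

*Passage to the limit.* The approximate solutions $u^j$ are bounded in $X[0,T^*]$, so their drifts are bounded in $L^\infty H^{-1}$. We claim that each of them satisfies, with its own $h=h_{st}\le1$ and a uniform constant,
$$|R_{st}|_{-2}\le Ch^3,\qquad|u_t-u_s|_0\le Ch.\tag{18}$$
The first bound is Corollary 4, since $t-s\le h^2$. For the second, let $|\varphi|_0\le1$. The $H^1$ bound gives $(u_t-u_s,\varphi-J_h\varphi)=O(h)$. By (3) and (6),
$$(u_t-u_s,J_h\varphi)=R_{st}(J_h\varphi)+(u_s,(A_{st}+\mathbb A_{st})J_h\varphi)+\int_s^t(f_r,J_h\varphi)\,dr=O(h).$$

By Arzelà–Ascoli, a subsequence converges to some $u$ in $CH^0$ and weakly in $L^2H^2$, hence strongly in $L^2H^1$. The limit inherits the bound in $X$ and is therefore weakly continuous in $H^1$. Moreover:

- $u^j_t\rightharpoonup u_t$ in $H^1$ for every $t$;
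- the drifts converge in $L^1H^{-1}$, by (13);
- $S^j_{st}\varphi\to S_{st}\varphi$ in $H^{-1}$ for $\varphi\in H^2$, since $\sigma^j\to\sigma$ in $C^1$.

Thus $R^j_{st}(\varphi)\to R_{st}(\varphi)$, and $u$ satisfies (18) whenever $h_{st}<1$. In particular it has finite $p$-variation in $H^0$. Its remainder is continuous in $H^{-2}$, because $u\in CH^0$ and $V_lV_k:H^2\to H^0$ is bounded. This proves (a).

### Enstrophy balance and uniqueness

By (13), Proposition 6 applies to every strong solution. It gives continuity in $H^1$. It also gives (5), because $(B(u,u),\Delta u)=-(u\cdot\nabla\xi,\xi)=0$ in two dimensions.

Let $u,u'$ be two strong solutions. Then $w=u-u'$ solves with drift $\vartheta\Delta w-B(w,u)-B(u',w)$. For $\omega(s,t)\le c_0$, Lemma 7 and (13) give
$$\|w\|_{X[s,t]}\le C_0|w_s|_1+C(t-s)^{1/4}\big(\|u\|_{X[0,T]}+\|u'\|_{X[0,T]}\big)\|w\|_{X[s,t]}.$$
Absorb the last term on short intervals and iterate. We obtain $\|w\|_{X[0,T]}\le C|w_0|_1$, which proves (b).

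### Stability

Let $(u_0^j,\sigma^j,\mathbf Z^j)\to(u_0,\sigma,\mathbf Z)$. By uniqueness, the solutions $u^j$ obey (17). The passage to the limit above applies to them unchanged. By uniqueness again, the whole sequence converges to $u$ in $CH^0$ and weakly in $L^2H^2$.

In (5) at $t=T$, both terms on the left are weakly lower semicontinuous, and the right side converges. So each term converges, and $u^j\to u$ strongly in $L^2H^2$. Then (5) shows that $|\xi^j_t|_0\to|\xi_t|_0$ uniformly in $t$.

If $t_j\to t$, it follows that $\xi^j_{t_j}\rightharpoonup\xi_t$ in $L^2$ with convergence of norms, so the convergence is strong. Hence $u^j\to u$ in $CH^1$. This proves (c). ∎

## 5. Proof of Proposition 2

This section is not needed for Theorem 1. As in Davie's counterexamples for rough differential equations [Da], we use many small loops. We run them too quickly for viscosity to act.

*The fields.* Fix $2<\gamma<q<p$ and put
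$$Q(x)=\sum_{j\ge1}2^{-\gamma j}\cos(2^jx)\in C^2,\qquad\sigma_1=e_1,\qquad\sigma_2=Q(x_1)e_2,\qquad u_0=\cos(x_2)\,e_3.$$
Let $\varepsilon_j=\pi2^{-j}$ and $N_j=\lceil2^{\gamma j}\rceil$, and define
$$G_n(x)=\sum_{j\ge n}N_j\varepsilon_j\big[Q(x+\varepsilon_j)+Q(x-\varepsilon_j)-2Q(x)\big].$$
The series converges uniformly, since its terms are $O(N_j\varepsilon_j^3)$.

Every term has nonpositive cosine coefficients. In the $j$-th term, the coefficient of $\cos(2^jx)$ is at most $-4\pi2^{-j}$. Hence $G_n\notin W^{1,2}(\mathbb T)$. It follows that
$$v_n(x_1,x_2)=\cos(x_2+G_n(x_1))\notin W^{1,2}(\mathbb T^2).$$
Indeed, otherwise $e^{iG_n}$ would lie in $W^{1,2}(\mathbb T)$, and so would the continuous function $G_n$. Let $\delta_n>0$ be the $L^2$ distance from $v_n$ to the compact set $\{w:|w|_1\le n\}$.

*The path.* Let $\ell$ be the polygonal loop
$$(0,0)\to(1,0)\to(1,1)\to(-1,1)\to(-1,2)\to(0,2)\to(0,0).$$
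Its signed area is zero, so both levels of its lift vanish over a full circuit. Also,
$$\oint_{\varepsilon\ell}Q(x-z^1)\,dz^2=\varepsilon\big[Q(x+\varepsilon)+Q(x-\varepsilon)-2Q(x)\big].\tag{19}$$
Choose $T=t_1>t_2>\cdots\to0$ with $n\sqrt{t_n}\le\delta_n$ for $n\ge2$. On $[t_{n+1},t_n]$, let $z$ run $N_n$ times around $\varepsilon_n\ell$ at constant speed. Set $z_0=0$.

Give each circuit of size $\varepsilon$ the mass $\varepsilon^q$, spread uniformly over its time interval. The resulting measure $\mu$ is finite, since $q>\gamma$. Full circuits contribute nothing in (2). So the lifts of the piecewise linear paths $z\mathbf 1_{[t_m,T]}$ satisfy
$$|Z_{st}|\le C\mu([s,t])^{1/q},\qquad|\mathbb Z_{st}|\le C\mu([s,t])^{2/q},$$
and they converge uniformly as $m\to\infty$. Since $p>q$, they converge in the $p$-variation rough path topology, by interpolation. Their limit $\mathbf Z$ is a geometric $p$-rough path, and it agrees with the ordinary lift of $z$ on $(0,T]$.

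*Nonexistence.* Suppose that $u$ is a strong solution on $[0,T^*]$. Let $w$ be the average of $u^3$ over $x_3$. Test (3) with the divergence-free fields $\psi(x_1,x_2)e_3$ and sum over fine partitions. On $(0,T^*]$, where $z$ is locally Lipschitz, this gives
$$\partial_tw=g+\dot z^1\partial_1w+\dot z^2Q(x_1)\partial_2w.$$
Here $g$ is the average of the third component of the drift, so $g\in L^2(0,T^*;L^2)$ by (13).

The characteristics preserve area. By (19), between times $t_m<t_n\le T^*$ they send $(x_1,x_2)$ to $(x_1,x_2-(G_n-G_m)(x_1))$. Therefore
$$\big|w_{t_n}-w_{t_m}\big(x_1,x_2+(G_n-G_m)(x_1)\big)\big|_0\le\int_0^{t_n}|g_r|_0\,dr\le C\sqrt{t_n}.$$
Let $m\to\infty$. Then $G_m\to0$ uniformly, and $w_{t_m}\to\cos x_2$ in $L^2$ by weak continuity in $H^1$. For large $n$ we get
$$|w_{t_n}-v_n|_0\le C\sqrt{t_n}<\delta_n.$$
Hence $|w_{t_n}|_1>n$, which contradicts the boundedness of $u$ in $H^1$. ∎
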